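\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{claim}[lemma]{Claim}

\title{Spanning trees in pseudorandom graphs via ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short deterministic proof of the theorem of Hyde, Morrison, M\"uyesser and Pavez-Sign\'e that an $(n,d,\lambda)$-graph with $\lambda\le d/(C_\Delta\log^3 n)$ contains every $n$-vertex tree of maximum degree at most $\Delta$.
\par The only results we quote are Hall's theorem and the expander mixing lemma. Trees with many leaves are embedded greedily. For the other trees we use the Bene\v{s} permutation network, with a subdivided ladder in place of the two arcs leaving each vertex.
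\end{abstract}

\section{Introduction}

Which spanning trees must a regular graph contain if its non-trivial eigenvalues are small? An \emph{$(n,d,\lambda)$-graph} has $n$ vertices, is regular of degree $d\ge1$, and has all adjacency eigenvalues except the largest in $[-\lambda,\lambda]$. A graph is \emph{$\mathcal T(n,\Delta)$-universal} if every tree with $n$ vertices and maximum degree at most $\Delta$ embeds into it. Having dealt with almost spanning trees, Alon, Krivelevich and Sudakov~\cite{AKS07} asked the following.

\begin{question}\label{q:main}
For fixed $\Delta$, does a sufficiently large constant ratio $d/\lambda$ force an $(n,d,\lambda)$-graph to be $\mathcal T(n,\Delta)$-universal?
\end{question}

Han and Yang~\cite{HY} proved that a ratio of $\Delta^{O(\sqrt{\log n})}$ suffices. A constant ratio was obtained for trees with many leaves by Pavez-Sign\'e~\cite{PS}, and for paths by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS}. Hyde, Morrison, M\"uyesser and Pavez-Sign\'e~\cite{HMMP} reached a polylogarithmic ratio for all trees. The purpose of this paper is to give an elementary proof of their theorem.

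\begin{theorem}[\cite{HMMP}]\label{thm:main}
For every $\Delta\in\mathbb N$ there is $C>0$ such that all $(n,d,\lambda)$-graphs with $\lambda\le d/(C\log^3n)$ are $\mathcal T(n,\Delta)$-universal.
\end{theorem}

Our proof gives $C=2^{15}\Delta^7$ for $\Delta\ge4$, with logarithms in base $2$.

We know of two earlier routes to Theorem~\ref{thm:main}. The proof in~\cite{HMMP} invokes the Ajtai--Koml\'os--Szemer\'edi sorting network~\cite{AKS83}, the theorem of~\cite{PS}, Montgomery's extendability lemmas~\cite{M19}, and the Koml\'os--S\'ark\"ozy--Szemer\'edi theorem on spanning trees in dense graphs. It also reserves $\Theta(\log^3n)$ random sets. Very recently, Chen and Zhang~\cite{CZ} answered Question~\ref{q:main} positively, with ratio $O(\Delta^4)$. They construct a sparse spectral expander of large girth inside the host graph and count embeddings through a signed expansion. Its terms are bounded in two ways, one using the universal cover and the other complex analysis. Their theorem is stronger than Theorem~\ref{thm:main}, and we do not recover it.

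The proof below assumes none of these results. From~\cite{HMMP} we keep the plan of covering the last vertices by matchings and correcting the resulting permutation with a network built beforehand. We simplify it in three ways.

\begin{itemize}
\item The permutation is known by the time we route it, so nothing has to be sorted. The network of Bene\v{s}~\cite{B} is enough, and its correctness is a one-paragraph induction. We fit it into a sparse graph using one ladder per vertex. Each ladder carries a single path, so all routes automatically have equal length.
\item No random sets are needed. We embed all but $O(\lambda n/d)$ vertices directly when the tree has few leaves, and in every case we finish with at most two perfect matchings.
\item Trees with many leaves are handled by pruning the tree and greedily growing it back. This uses the same four short lemmas as the other case.
\end{itemize}

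Several further ideas are borrowed, although we prove everything we use. The split into many leaves or many bare paths is Krivelevich's~\cite{K}. Section~\ref{sec:ext} is a form of the method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{H}, with deletions as in the nonblocking networks of~\cite{FFP} and in Johannsen's rollback idea (see~\cite{DKN,M19}). Matchmaker sets go back to Glebov, Johannsen and Krivelevich (see~\cite{M19,CLZ}), and covering one by parents of leaves, in rounds, is the strategy of~\cite{M19,PS}. Zigzagging through a ladder is familiar from the absorbers in~\cite{KO,M14}. Finally, M\"uyesser~\cite{Mu} gave a different simplification of the gadget in~\cite{HMMP}, designed for Hamilton cycles, which does not keep the path lengths equal.

\section{Proof overview}\label{sec:overview}

Write $\Gamma(Z)$ for the set of vertices with a neighbour in $Z$; this set may meet $Z$. We use the eigenvalues only to verify the hypotheses of the following statement.

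\begin{theorem}\label{thm:exp}
Let $\Delta\ge4$, $m\ge1$ and $n\ge2$ be integers with $n\ge2^{14}\Delta^7m\log^3n$. Let $G$ be an $n$-vertex graph such that, for all $Z\subseteq V(G)$,
\begin{enumerate}[label=\upshape\textbf{G\arabic*}]
\item\label{G1} $|\Gamma(Z)|\ge3\Delta^2|Z|$ if $|Z|\le m$, and
\item\label{G2} $|\Gamma(Z)|>n-m$ if $|Z|\ge m$.
\end{enumerate}
Then $G$ is $\mathcal T(n,\Delta)$-universal.
\end{theorem}

Let $k$ be larger than $m$ by a suitable constant factor. While $k$ vertices of $G$ remain unused, the Friedman--Pippenger method lets us add leaves to a partial embedding, and join any two of its vertices by a path of logarithmic length. To use the last vertices we set aside two \emph{matchmakers} $A$ and $B$ of size $k$. These are sets into which all small sets expand. Any used set containing a matchmaker can be matched perfectly to the unused vertices, provided the sizes agree.

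Suppose first that the tree $T$ has many more than $k$ leaves. We omit some leaves, embed the rest of $T$ so that their parents cover $A$, and finish with one matching. Most of $A$ can be reached by short paths. Longer paths are needed only when few vertices of $A$ remain, so the total cost is a geometric series.

Otherwise $T$ has $k$ disjoint bare paths of length $\Theta(\log^3k)$. Each will be embedded so that it runs to $A$, passes through one of the last $k$ unused vertices, enters $B$, and then travels to its other end. We cannot choose where it enters $B$. The final stretch therefore lies in a network that realises every bijection from $B$ to the set of ends. The network has $O(\log k)$ layers, each made of ladders with $O(\log k)$ rungs of length $O(\log k)$. This accounts for the three logarithms.

\section{Preliminaries}

\subsection{Notation}

We write $|G|$ for the number of vertices of $G$. For vertex sets $X,Y$, not necessarily disjoint, $e(X,Y)$ counts the pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. The length of a path is its number of edges, and a path in a tree is \emph{bare} if all its vertices have degree $2$ in the tree. Logarithms are in base $2$.

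\subsection{From eigenvalues to expansion}

\begin{lemma}[Expander mixing lemma, see~\cite{KS}]\label{lem:mix}
All vertex sets $X,Y$ in an $(n,d,\lambda)$-graph satisfy $\big|e(X,Y)-\frac dn|X||Y|\big|\le\lambda\sqrt{|X||Y|}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:exp}]
We may assume $\Delta\ge4$. Let $C=2^{15}\Delta^7$. A graph with an edge has an eigenvalue at most $-1$, so $\lambda\ge1$. Hence there is an integer $m$ with $\lambda n/d<m\le2\lambda n/d$, and then $n\ge2^{14}\Delta^7m\log^3n$. For non-empty $Z,Y$, Lemma~\ref{lem:mix} gives
\[
\left|\tfrac nd\,e(Z,Y)-|Z||Y|\right|<m\sqrt{|Z||Y|}.
\]
Taking $Y=V(G)\setminus\Gamma(Z)$ yields $|Z||Y|<m^2$, which proves~\ref{G2}. Now take $Y=\Gamma(Z)$, so that $e(Z,Y)=d|Z|$. If $|Z|\le m$ and $|Y|<3\Delta^2|Z|$, then $n<|Y|+m\sqrt{|Y|/|Z|}<6\Delta^2m$, which is false. This proves~\ref{G1}.
\end{proof}

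From now on, $G$, $\Delta$ and $m$ are as in Theorem~\ref{thm:exp}. Set
\[
D=3\Delta^2,\qquad b=2\Delta^2,\qquad k=2^h,\qquad r=2h+1,
\]
where $h$ is the integer with $6Dm\le2^h<12Dm$. Then $h\ge4$ and $k<36\Delta^2m\le n$, so $r\le3\log n$. As $9\cdot36\cdot27<2^{14}$, we have
\begin{equation}\label{eq:n}
n\ge9\Delta^5kr^3.
\end{equation}

\subsection{Extendability and rollback}\label{sec:ext}

We record, for each used vertex, the neighbour from which it was reached.

\begin{definition}
An \emph{allocation} is a partial map $p$ on $V(G)$ sending each vertex of its domain to one of its neighbours, called its \emph{owner}. Vertices in the domain are \emph{taken}, and the others are \emph{free}. (An owner may itself be free.)

Let $\Gamma_p(u)$ be the set of neighbours of $u$ that are free or owned by $u$, and let $\Gamma_p(Z)=\bigcup_{u\in Z}\Gamma_p(u)$. We call $p$ \emph{safe} if $|\Gamma_p(Z)|\ge D|Z|$ for all $Z\subseteq V(G)$ with $|Z|\le m$.

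A path is \emph{available} for $p$ if its internal vertices are free, and each of them can be given an owner among its two neighbours on the path so that the resulting allocation is safe. To \emph{take} the path is to do this.
\end{definition}

The empty allocation is safe by~\ref{G1}. Freeing a vertex can only enlarge the sets $\Gamma_p(u)$, which gives the rollback property at once.

\begin{observation}\label{obs:roll}
Every restriction of a safe allocation $p$ is safe. Consequently, a path that is available for $p$ is available for every restriction of $p$.
\end{observation}

\begin{lemma}\label{lem:take}
Let $p$ be a safe allocation with at least $(2D+1)m$ free vertices. If $u$ owns fewer than $D$ vertices, then $u$ can be made the owner of a free neighbour so that the allocation stays safe.
\end{lemma}

\begin{proof}
Let $\sigma(Z)=|\Gamma_p(Z)|-D|Z|$, and call $Z$ \emph{tight} if $|Z|\le m$ and $\sigma(Z)=0$. If $m\le|Z|\le2m$, then $\Gamma(Z)$ contains more than $2Dm$ free vertices by~\ref{G2}, so $\sigma(Z)>0$. For tight sets $Y$ and $Z$, submodularity gives
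\[
\sigma(Y\cup Z)\le\sigma(Y)+\sigma(Z)-\sigma(Y\cap Z)\le0,
\]
so $|Y\cup Z|<m$ and $Y\cup Z$ is tight.

Let $Z$ be the union of all tight sets not containing $u$. Then $Z$ is tight and $|Z|<m$. From $\sigma(Z\cup\{u\})\ge0$ we get $|\Gamma_p(u)\setminus\Gamma_p(Z)|\ge D$, so this set contains a free vertex $v$. Give $v$ to $u$. This lowers each $\sigma(Y)$ by at most one, and lowers it only if $u\notin Y$ and $v\in\Gamma_p(Y)$. Such a set $Y$ is not contained in $Z$, so it was not tight.
\end{proof}

We describe an application of Lemma~\ref{lem:take} by saying that $u$ \emph{takes a neighbour}. Under the hypothesis of the lemma, fewer than $n$ vertices are taken, so some vertex owns nothing. To \emph{take a fresh vertex} is to let such a vertex take a neighbour.

\begin{lemma}\label{lem:connect}
Let $p$ be a safe allocation with at least $k$ free vertices, in which every vertex owns at most $\Delta^2$ vertices. Let $1\le j\le h$, and let $X,Y$ be disjoint sets of taken vertices with $|X|,|Y|\ge m/b^j$. Then there is an available path of length $2j+1$ from $X$ to $Y$.

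In particular, any two taken vertices are joined by an available path of length~$r$.
\end{lemma}

\begin{proof}
Let $m_i=\lceil m/b^{j-i}\rceil$, so that $m_i\le bm_{i-1}$ and $m_j=m$. Choose $X_0\subseteq X$ and $Y_0\subseteq Y$ of size $m_0$. For $i=1,\dots,j$, form a set $X_i$ of $m_i$ newly taken vertices by letting each vertex of $X_{i-1}$ take at most $b$ neighbours. Form $Y_1,\dots,Y_j$ in the same way. Lemma~\ref{lem:take} applies throughout. Indeed, $\Delta^2+b=D$, and we take at most $4m+2j\le4m+k/2$ vertices, which leaves at least $k/2-4m\ge(2D+1)m$ free.

By~\ref{G2} there is an edge between $X_j$ and $Y_j$. Following owners from its ends back to $X_0$ and $Y_0$ gives a path of length $2j+1$. Freeing the new vertices off this path preserves safety, so the path is available for $p$. The last assertion is the case $j=h$, since $b^h\ge m$.
\end{proof}

\subsection{Matchings}

Call $A\subseteq V(G)$ a \emph{matchmaker} if $|\Gamma(Z)\cap A|\ge|Z|$ for all $Z\subseteq V(G)$ with $|Z|\le m$.

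\begin{lemma}\label{lem:start}
There is a safe allocation in which every vertex owns at most three vertices, and whose taken vertices form two disjoint matchmakers $A$ and $B$, each of size $k$.
\end{lemma}

\begin{proof}
Start with the empty allocation. Since $n\ge3k$, there will always be enough free vertices for Lemma~\ref{lem:take}. Take a set $A_0$ of $3m$ fresh vertices. Let $Z_0$ be a largest set, possibly empty, satisfying
\[
|\Gamma(Z_0)\cap A_0|\le|Z_0|\le2m.
\]
Then $|Z_0|<m$, as otherwise~\ref{G2} gives $|\Gamma(Z_0)\cap A_0|>2m$. Let each vertex of $Z_0$ take one neighbour. Let $A$ consist of $A_0$, these neighbours, and enough further fresh vertices to make $|A|=k$.

Let $|Z|\le m$. The set $Z\setminus Z_0$ has at least $|Z\setminus Z_0|$ neighbours in $A_0$, or else it could be added to $Z_0$. The set $Z\cap Z_0$ has at least $|Z\cap Z_0|$ neighbours in $A\setminus A_0$. So $A$ is a matchmaker. Keeping $A$ taken, repeat the construction to obtain $B$. Every vertex then owns at most one fresh vertex and at most two others.
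\end{proof}

\begin{lemma}\label{lem:match}
Let $p$ be a safe allocation in which every vertex owns fewer than $D$ vertices, and let $W$ be the set of free vertices. If a set $X$ of $|W|$ taken vertices contains a matchmaker, then $G$ has a perfect matching between $X$ and $W$.
\end{lemma}

\begin{proof}
If not, Hall's theorem gives $Z\subseteq X$ with $|\Gamma(Z)\cap W|<|Z|$. Then $Z'=W\setminus\Gamma(Z)$ satisfies $|\Gamma(Z')\cap X|\le|X|-|Z|<|Z'|$. As $X$ contains a matchmaker, $|Z'|>m$, and so $|Z|<m$ by~\ref{G2}. Safety now gives $|\Gamma(Z)\cap W|\ge|\Gamma_p(Z)|-(D-1)|Z|\ge|Z|$, a contradiction.
\end{proof}

\section{Permutation networks}

Let $(c_1,\dots,c_{2h})=(1,2,\dots,h,h,\dots,2,1)$. The \emph{Bene\v{s} network} $N_h$ is the digraph with layers $\{i\}\times\{0,1\}^h$ for $0\le i\le2h$, and with an arc from $(i-1,x)$ to $(i,y)$ whenever $x$ and $y$ agree outside coordinate $c_i$. Two arcs leave each vertex outside the last layer, and two arcs enter each vertex outside the first. We include the classical proof of its routing property.

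\begin{lemma}[Bene\v{s}~\cite{B}]\label{lem:benes}
For every $h\ge0$ and every permutation $\pi$ of $\{0,1\}^h$, there are vertex-disjoint directed paths in $N_h$ from $(0,x)$ to $(2h,\pi(x))$, one for each $x\in\{0,1\}^h$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Write $\bar x$ for $x$ with its first coordinate deleted. Join distinct $x,y\in\{0,1\}^h$ if $\bar x=\bar y$ or $\overline{\pi(x)}=\overline{\pi(y)}$. This graph is a union of two perfect matchings, so it has a proper colouring $\chi\colon\{0,1\}^h\to\{0,1\}$. Let the path for $x$ begin and end with the arcs
\[
(0,x)\to\big(1,(\chi(x),\bar x)\big)\qquad\text{and}\qquad\big(2h-1,(\chi(x),\overline{\pi(x)})\big)\to(2h,\pi(x)).
\]
Layers $1,\dots,2h-1$ form two disjoint copies of $N_{h-1}$, one for each value of the first coordinate. On each colour class, both $x\mapsto\bar x$ and $x\mapsto\overline{\pi(x)}$ are bijections onto $\{0,1\}^{h-1}$. By induction, the paths of each colour can be completed in the corresponding copy.
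\end{proof}

Subdividing the arcs of $N_h$ would let us embed it using Lemma~\ref{lem:connect}, but a routing would then miss the vertices on the unused arcs. Adding rungs fixes this.

A \emph{ladder} from $z$ to $\{y,y'\}$ consists of two \emph{rails} $zz_1\dots z_{r-1}y$ and $zz'_1\dots z'_{r-1}y'$, meeting only at $z$, together with $r-1$ \emph{rungs}. The $i$th rung is a path of length $r$ from $z_i$ to $z_i'$ with its own new internal vertices. The \emph{body} of the ladder is the set of its vertices other than $y$ and $y'$, and has size $1+(r-1)(r+1)=r^2$. Writing $\leadsto$ for the traversal of a rung, and recalling that $r$ is odd, the path
\[
z\,z_1\leadsto z_1'\,z_2'\leadsto z_2\,z_3\leadsto\cdots\leadsto z_{r-1}\,y
\]
visits the whole body and ends at $y$ (see Figure~\ref{fig:ladder}). Its mirror image visits the whole body and ends at $y'$. Both have length $r^2$.

\begin{figure}[ht]
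\centering
\begin{tikzpicture}[x=1.4cm,y=0.7cm]
\draw[line width=5pt,red!25,line join=round]
 (0,0)--(1,1)--(1,-1)--(2,-1)--(2,1)--(3,1)--(3,-1)--(4,-1)--(4,1)--(5,1);
\draw[thick] (5,1)--(1,1)--(0,0)--(1,-1)--(5,-1);
\foreach \i in {1,2,3,4}{
 \draw[thick,dashed] (\i,1)--(\i,-1);
 \fill (\i,1) circle (2pt) node[above=2pt] {$z_{\i}$};
 \fill (\i,-1) circle (2pt) node[below=2pt] {$z'_{\i}$};}
\fill (0,0) circle (2pt) node[left=2pt] {$z$};
\fill (5,1) circle (2pt) node[right=2pt] {$y$};
\fill (5,-1) circle (2pt) node[right=2pt] {$y'$};
\end{tikzpicture}
\caption{A ladder with $r=5$. The rungs are dashed and the zigzag to $y$ is shaded.}
\label{fig:ladder}
\end{figure}

Let $H$ be the graph obtained from $N_h$ as follows. For each vertex $z$ outside the last layer, replace the two arcs $zy$ and $zy'$ by a ladder from $z$ to $\{y,y'\}$ whose other vertices are new. The bodies and the last layer partition $V(H)$, so $|H|=2hkr^2+k$. Also, $H$ has maximum degree $4$, and the vertices of the last layer have degree $2$.

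\begin{proposition}\label{prop:H}
For every bijection $\phi$ from the first layer to the last, $H$ contains $k$ vertex-disjoint paths of length $2hr^2$ joining each vertex $z$ of the first layer to $\phi(z)$.
\end{proposition}

\begin{proof}
Take the paths given by Lemma~\ref{lem:benes}, and replace each arc $zy$ on them by the zigzag from $z$ to $y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exp}}

Let $T$ be an $n$-vertex tree of maximum degree at most $\Delta$. Start with the allocation from Lemma~\ref{lem:start}. We build a subgraph $S\subseteq G$, initially edgeless, whose vertices are the taken vertices. There are three moves:
\begin{itemize}
\item take a fresh vertex and add it to $S$ as an isolated vertex;
\item let a vertex of $S$ take a neighbour, and add the edge between them to $S$;
\item take an available path between two vertices of $S$ and add it to $S$.
\end{itemize}
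The first two moves allow us to embed a forest one vertex at a time.

In both cases below, $S$ always has maximum degree at most $\Delta$ and at most $n-k$ vertices. Thus at least $k$ vertices are free. Moreover, a vertex owns at most three vertices from the start, at most one later fresh vertex, and otherwise only neighbours in $S$. So it owns at most $\Delta+4\le\Delta^2$ vertices. Hence the allocation stays safe and meets the hypotheses of Lemmas~\ref{lem:take}, \ref{lem:connect} and~\ref{lem:match} at all times.

\subsection{Trees with at least $4\Delta^5k$ leaves}\label{sec:many}

We do not need $B$, so we free it. Let $Q$ be the set of vertices of $T$ adjacent to a leaf, so that $|Q|\ge4\Delta^4k$. Delete one leaf at each vertex of $Q$, and root the resulting tree $T'$ arbitrarily. We will find an embedding $f$ of $T'$ with $A\subseteq f(Q)$. Throughout, $S$ consists of a copy of a subtree of $T'$ and the vertices of $A$ not yet covered by it, so $|S|\le n-|Q|+k\le n-k$. Put $s_i=\lfloor k/b^i\rfloor$, and note that $s_0=k$ and $s_h=0$.

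\medskip
\textbf{Step 1: Prune the tree.} An \emph{$i$-cut} is the following operation. Choose a deepest remaining vertex $q\in Q$, let $t$ be its ancestor at distance $2i+1$, and delete all proper descendants of $t$.

Any vertex has fewer than $\Delta^{2i+2}$ descendants within distance $2i+1$, itself included. Applied to the root, this shows that an $i$-cut is possible whenever at least $\Delta^{2i+2}$ vertices of $Q$ remain. Applied to $t$, it shows that the cut deletes fewer than $\Delta^{2i+2}$ vertices of $Q$, since $q$ was deepest. Now
\[
\sum_{i=1}^h2s_{i-1}\Delta^{2i+2}\le2\Delta^4k\sum_{i\ge1}2^{1-i}=4\Delta^4k\le|Q|.
\]
So, starting from $T'$, for $i=h,h-1,\dots,1$ in turn we can perform an $i$-cut $2s_{i-1}$ times. Different cuts have different vertices $t$, because a cut leaves $t$ with no children.

\medskip
\textbf{Step 2: Grow the tree back.} Embed the pruned tree using the first two moves. Then undo the cuts in reverse order, so that the $1$-cuts come first. To undo an $i$-cut with vertices $t$ and $q$, look for an available path of length $2i+1$ from $f(t)$ to an uncovered vertex of $A$. If there is one, take it and map the path from $t$ to $q$ onto it, so that $f(q)\in A$. If there is none, say that the cut \emph{fails}. In either case, embed the rest of the vertices deleted by this cut using the second move.

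\begin{claim}\label{cl:cover}
For $0\le i\le h$, once the $j$-cuts have been undone for all $j\le i$, at most $s_i$ vertices of $A$ are uncovered.
\end{claim}

\begin{proof}
This holds for $i=0$. Suppose it holds for $i-1$, but the set $Y$ of vertices left uncovered after undoing the $i$-cuts has $|Y|>s_i$. Then $s_{i-1}\ge|Y|>k/b^i$. Each $i$-cut that did not fail covered a new vertex of $A$, so at least $s_{i-1}$ of the $2s_{i-1}$ cuts failed. Let $X$ be the set of vertices $f(t)$ over the failed $i$-cuts. Then $X$ and $Y$ are disjoint, and $|X|\ge|Y|>m/b^i$.

By Lemma~\ref{lem:connect}, there is now an available path of length $2i+1$ from some $f(t)\in X$ to $Y$. By Observation~\ref{obs:roll}, it was already available when we came to undo the cut at $t$, and its end in $Y$ was uncovered then. So that cut did not fail, a contradiction.
\end{proof}

\textbf{Step 3: Attach the leaves.} By Claim~\ref{cl:cover} with $i=h$, all of $A$ is covered. Only vertices of $Q$ were mapped into $A$, so $A\subseteq f(Q)$. The taken vertices are now exactly the images of the vertices of $T'$, so $|Q|$ vertices are free. Lemma~\ref{lem:match} matches them to $f(Q)$, which completes a copy of $T$.

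\subsection{Trees with fewer than $4\Delta^5k$ leaves}

\textbf{Step 0: Find bare paths.} Let $T$ have $\ell$ leaves. Then fewer than $2\ell$ of its vertices have degree other than $2$, and deleting them leaves fewer than $2\ell$ paths. Cut these paths into as many disjoint segments of $r^3$ vertices as possible. At most $2\ell r^3$ vertices of $T$ lie in no segment, so by~\eqref{eq:n} there are at least $n/r^3-2\ell\ge k$ segments. Put
\[
L=r+2+2hr^2<r^3.
\]
We can therefore choose vertex-disjoint bare paths $P_1,\dots,P_k$ of length $L$. Let $P_i$ have ends $u_i$ and $v_i$, and let $F$ be the forest obtained from $T$ by deleting the internal vertices of all these paths.

\medskip
\textbf{Step 1: Embed the forest and the network.} Find an embedding $f$ of $F$ using the first two moves. Next, place the layers of $N_h$ in $G$. Use $B$ for the first layer, $\{f(v_1),\dots,f(v_k)\}$ for the last, and fresh vertices for the others. Now add paths of length $r$ one at a time by Lemma~\ref{lem:connect}. First add all the rails and then all the rungs, to obtain a copy of $H$. Finally, writing $A=\{a_1,\dots,a_k\}$, join $f(u_i)$ to $a_i$ for each $i$.

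The graph $S$ described here has maximum degree at most $\Delta$, since $\Delta\ge4$ and the vertices $u_i,v_i$ have degree $1$ in $F$. Its order is
\[
|F|+(|H|-k)+kr=n-k(L-1)+2hkr^2+kr=n-k.
\]
So all the moves can be made, and the set $W$ of free vertices has size exactly $k$.

\medskip
\textbf{Step 2: Cover the free vertices.} By Lemma~\ref{lem:match}, there are perfect matchings between $A$ and $W$ and between $B$ and $W$. Use them to extend the paths from $f(u_i)$ to $a_i$ through $W$ and into $B$. We obtain vertex-disjoint paths of length $r+2$ from $f(u_1),\dots,f(u_k)$ to the $k$ vertices of $B$, say to $x_1,\dots,x_k$ respectively.

\medskip
\textbf{Step 3: Use the network.} By Proposition~\ref{prop:H}, the copy of $H$ contains vertex-disjoint paths of length $2hr^2$ from $x_i$ to $f(v_i)$, for $1\le i\le k$. Together with Step~2, this gives vertex-disjoint paths of length $L$ from $f(u_i)$ to $f(v_i)$ whose internal vertices avoid the copy of $F$. Adding them to the copy of $F$ yields a copy of $T$. This proves Theorem~\ref{thm:exp}, and with it Theorem~\ref{thm:main}.\qed

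\section{Concluding remarks}

Theorem~\ref{thm:exp} requires neither regularity nor a bound on eigenvalues, and small sets need only expand by a constant factor. The authors of~\cite{HMMP} noted, without giving details, that their methods also extend to combinatorial expanders.

The logarithmic factor is used only to find the bare paths. Section~\ref{sec:many} needs just \ref{G1}, \ref{G2} and $n\ge3k$, and our derivation of \ref{G1} and \ref{G2} needs just $n\ge6\Delta^2m$. Both inequalities hold whenever $T$ has at least $4\Delta^5k$ leaves. Hence, for $\Delta\ge4$, every $(n,d,\lambda)$-graph contains every $n$-vertex tree with maximum degree at most $\Delta$ and at least $288\Delta^7\lambda n/d$ leaves. This reproves the theorem of Pavez-Sign\'e~\cite{PS} that is used as a black box in~\cite{HMMP}.

\end{document}
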